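# A short proof of the sharp Caffarelli–Kohn–Nirenberg inequalities on manifolds and of their rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. H. Nguyen proved a family of sharp Caffarelli–Kohn–Nirenberg inequalities on $\mathbb R^n$ and on Cartan–Hadamard manifolds, together with four rigidity theorems. We derive all of these results from Tonelli's theorem, Hölder's inequality and classical volume comparison. Curvature enters through the comparison of a monotone function with its own average. Nguyen's five parameter regimes reduce to one inequality and one extremal profile. We also correct the class of test functions for $r<1$.

## 1. The theorem

Fix $n\ge2$, $p>1$, $r>0$ and $p'=p/(p-1)$. Let $\alpha,\beta,\gamma\in\mathbb R$ satisfy
$$\alpha p<n,\qquad \beta<n,\qquad \gamma r=1+\alpha+\beta/p'<n .$$
Put
$$N=n-\gamma r,\quad c=\frac Nr,\quad q=p'(r-1),\quad s=1+\alpha-\frac\beta p,\quad k=\frac{p-r}{p-1},\quad \kappa=s+kc .$$

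Let $M$ be a complete connected Riemannian $n$-manifold, and let $\rho$ be the distance from a point $P\in M$. Define
$$A=\int_M\frac{|f|^r}{\rho^{\gamma r}},\qquad B=\int_M\frac{|\partial_\rho f|^p}{\rho^{\alpha p}},\qquad G=\int_M\frac{|\nabla f|^p}{\rho^{\alpha p}},\qquad C=\int_{\{f\ne0\}}\frac{|f|^q}{\rho^{\beta}} .$$
The radial inequality and the gradient inequality are
$$cA\le B^{1/p}C^{1/p'},\tag{1}$$
$$cA\le G^{1/p}C^{1/p'}.\tag{2}$$
Since $B\le G$, the first implies the second.

**Polar coordinates.** Write $x=\exp_P(t\omega)$ and $dV=t^{n-1}J(t,\omega)\,dt\,d\omega$ on $(0,\infty)\times S^{n-1}$, with $J=0$ from the cut point on. The density $J$ is bounded for bounded $t$ and tends to $1$ uniformly as $t\to0$. We use the following classical results of Günther and Bishop [Ch, Theorems III.4.1–III.4.4].

- If $M$ is Cartan–Hadamard, then $J$ is nondecreasing in $t$. If $\mathrm{Ric}\ge0$, then $J$ is nonincreasing in $t$.
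- In either case, for $0<R\le\infty$, we have $J=1$ a.e. on $\{t<R\}$ if and only if the ball $\{\rho<R\}$ is *Euclidean*, that is, isometric to $\{|x|<R\}\subset\mathbb R^n$.

**Function classes.** The *test functions* are $C_c^\infty(M)$ if $r>1$, and $C_c(M)\cap W^{1,p}(M)$ if $r\le1$. Section 4.2 shows why smooth functions cannot serve when $r<1$.

On a Cartan–Hadamard manifold, a measurable $f$ is *admissible* if $A<\infty$ and $f$ is locally absolutely continuous on almost every open ray from $P$. For (2) we also require $f\in W^{1,1}_{\rm loc}(M\setminus\{P\})$. Test functions are admissible. An *extremal* is an admissible function with $A>0$ that gives equality.

**The profile.** Let $L_\sigma(t)=\int_1^t\tau^{\sigma-1}d\tau$. When $\kappa>0$, put
$$\varphi(t)=\bigl(1-kcL_s(t)\bigr)_+^{1/k}\quad(k\ne0),\qquad\qquad \varphi(t)=e^{-cL_s(t)}\quad(k=0).$$
Lemma 2 shows that $\{\varphi>0\}$ is an interval $(0,T)$, and that $T<\infty$ exactly when $r<p$.

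**Theorem.**

**(a)** *On a Cartan–Hadamard manifold, in particular on $\mathbb R^n$, inequalities (1) and (2) hold for all admissible functions.*

*Assume now that $\kappa>0$.*

**(b)** *On no manifold $M$ does (1) or (2) hold for all test functions with a constant larger than $c$.*

**(c)** *If $\mathrm{Ric}\ge0$, then (2) holds for all test functions if and only if $M$ is isometric to $\mathbb R^n$.*

**(d)** *On a Cartan–Hadamard manifold, the extremals of (1) are exactly the functions $f=a(\omega)\varphi(t/R(\omega))$, with $R>0$, such that*
$$|a|^kR^{-s}\text{ is constant on }\{a\ne0\},\qquad 0<\int_{S^{n-1}}|a|^rR^N\,d\omega<\infty,\qquad J=1\text{ a.e. on }\{f\neq0\}.$$

**(e)** *On a Cartan–Hadamard manifold, the extremals of (2) are exactly the functions $a\varphi(\rho/R)$, with constants $a\ne0$ and $R>0$, such that $\{\rho<RT\}$ is Euclidean. Thus for $r\ge p$ an extremal exists if and only if $M$ is isometric to $\mathbb R^n$. For $r<p$ one exists if and only if some ball centred at $P$ is Euclidean.*

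This covers Theorems 1.1, 1.3, 1.5–1.8 and Corollaries 1.2, 1.4 of [N]. Section 4 gives the translation.

## 2. Earlier proofs and what is new

The inequalities go back to Caffarelli, Kohn and Nirenberg [CKN]. For $r>p$, Xia [X] proved the sharp Euclidean inequality (2) and part (c). Kristály [K] proved both kinds of rigidity for the Heisenberg uncertainty principle, and the Cartan–Hadamard kind for a further family with $p=2$. Nguyen [N] treated the general range.

The inequality itself has a well-known short proof by integration by parts and Hölder's inequality [X, N]. Related Euclidean proofs appear in [CFL, DFLL]. The length of [N] lies in the extremals and the rigidity. It solves the extremal equation separately in five regimes. For (c) it follows Ledoux's method [L]: differentiate an integral of the profile in a parameter, derive a differential inequality, compare it with the Euclidean solution, and compute a limiting ratio. For $r<p$ this requires an additional differentiability proposition. The same method is used on metric measure spaces in [HX, XZ].

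The simplest earlier proof of (c) that I know is due to Kajántó, Kristály, Peter and Zhao [KKPZ, Theorem 5.2 and Remark 5.2]. It treats $r=p$, $\alpha=0$, within a framework of integration by parts and Laplacian comparison, and it avoids Ledoux's differential inequality. Li and Xia [LX] extend those results to Finsler manifolds, for $r\ge p$ and $\alpha=0$. The idea of reading rigidity directly from the inequality applied to the profile should be credited to [KKPZ].

The proof below makes two simplifications.

1. **One curvature-free lemma gives every part.** Lemma 1 is the classical Hardy–Hölder argument, arranged so that $J$ is averaged and never differentiated. Both kinds of rigidity then follow because a monotone function equals its average only when it is constant. There is no Laplacian, no boundary term at the cut locus, no remainder identity and no differential inequality. The lemma also applies directly to extremals, so the equality cases need no density argument.

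2. **The five regimes become one.** Their union is the condition $\kappa>0$. The single formula (10) gives the integrability of the profile in all of them, and no integral has to be evaluated.

## 3. Proof

### 3.1. Two inequalities, and part (a)

Let $J\ge0$ be any measurable function on $(0,\infty)\times S^{n-1}$ that is bounded for bounded $t$. Double integrals are taken against $dt\,d\omega$, and a prime on a function denotes $\partial_t$. Put
$$A_J=\iint|f|^rt^{N-1}J,\qquad B_J=\iint|f'|^pt^{n-1-\alpha p}J,\qquad C_J=\iint_{\{f\ne0\}}|f|^qt^{n-1-\beta}J .$$
When $J$ is the density of $M$, these are $A$, $B$ and $C$. Define the average
$$\bar J(t,\omega)=\frac N{t^N}\int_0^t\tau^{N-1}J(\tau,\omega)\,d\tau .$$
If $J$ is nondecreasing in $t$, then $\bar J\le J$. If $J$ is nonincreasing, then $\bar J\ge J$. In either case, if $J(0+,\omega)=1$, then
$$\bar J(t,\omega)=J(t,\omega)\iff J(\cdot,\omega)=1\text{ on }(0,t].\tag{3}$$

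**Lemma 1.** *Let $f$ be measurable. Suppose that on almost every ray it is locally absolutely continuous and $\liminf_{t\to\infty}|f|=0$. Put $w=|f|^{r-1}|f'|$ where $f\neq0$, and $w=0$ elsewhere. Then*
$$cA_J\le\iint w\,t^N\bar J,\qquad\qquad \iint w\,t^NJ\le B_J^{1/p}C_J^{1/p'}.\tag{4}$$
*Both are equalities if $|f|$ is nonincreasing on almost every ray and, for some constant $\mu>0$,*
$$|f'|=\mu\,t^{s-1}|f|^{1-k}\quad\text{a.e. on }\{f\ne0\}.\tag{5}$$
*The converse holds if $J>0$ and $A_J,B_J,C_J\in(0,\infty)$.*

*Proof.* On almost every ray,
$$|f(t)|^r\le r\int_t^\infty w\,d\tau .\tag{6}$$
Indeed, suppose $f(t)\ne0$, and let $b$ be the first zero of $f$ after $t$, or $\infty$ if there is none. On $[t,b)$ the function $|f|^r$ is locally absolutely continuous, its derivative has modulus $rw$, and its lower limit at $b$ is $0$. This proves (6). Equality holds in (6) for almost every $t$ exactly when $|f|$ is nonincreasing.

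Multiply (6) by $c\,t^{N-1}J$ and integrate. Since $cr=N$, Tonelli's theorem gives the first inequality in (4).

The second is Hölder's inequality for the measure $t^{n-1}J\,dt\,d\omega$ on $\{f\neq0\}$, because
$$w\,t^N=\bigl(|f'|\,t^{-\alpha}\bigr)\bigl(|f|^{r-1}t^{-\beta/p'}\bigr)\,t^{n-1}.$$
Note that $f'=0$ a.e. on $\{f=0\}$. The equality condition is therefore $|f'|^pt^{-\alpha p}=\mu^p|f|^qt^{-\beta}$ on $\{f\ne0\}$, which is (5). Under (5) both sides equal $\mu C_J$, finite or not. ∎

**Proof of (a).** Here $J\ge1$, so $A<\infty$ forces $\liminf_{t\to\infty}|f|=0$ on almost every ray. Since $\bar J\le J$, Lemma 1 gives
$$cA\le\iint w\,t^N\bar J\le\iint w\,t^NJ\le B^{1/p}C^{1/p'}.\tag{7}$$
This proves (1), and hence (2). ∎

### 3.2. The profile

**Lemma 2.** *Let $\kappa>0$. Then $\varphi$ is nonincreasing, locally absolutely continuous on $(0,\infty)$, and tends to $0$ at infinity. It is positive exactly on an interval $(0,T)$, and $T<\infty$ if and only if $r<p$. On $(0,T)$ it solves*
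$$-\varphi'=c\,t^{s-1}\varphi^{1-k},\qquad\varphi(1)=1.\tag{8}$$
*Moreover, $\int_0^\infty\varphi^rt^{N-1}dt<\infty$.*

*Proof.* The identities $t^s=1+sL_s(t)$ and $t^sL_{-s}(t)=L_s(t)$ give
$$1-kcL_s(t)=t^s\bigl(1-\kappa L_{-s}(t)\bigr).\tag{9}$$
The last factor is strictly decreasing and equals $1$ at $t=1$. So it is positive exactly on an interval $(0,T)$ with $T>1$. Now $L_{-s}(\infty)$ equals $1/s$ for $s>0$ and $\infty$ otherwise. Hence $T<\infty$ if and only if $\kappa>s$, that is, $k>0$.

Differentiation gives (8). The function $\varphi$ is continuous, monotone and smooth away from $T$, so it is locally absolutely continuous. By (8) and (9),
$$-\frac{t\varphi'(t)}{\varphi(t)}=\frac{c}{1-\kappa L_{-s}(t)}\qquad(0<t<T).\tag{10}$$
The right side is strictly increasing and equals $c$ at $t=1$. So there is $\delta>0$ such that $\varphi=O(t^{-c+\delta})$ at $0$ and $\varphi=O(t^{-c-\delta})$ at $\infty$. Since $cr=N$, the integral converges. ∎

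By Lemmas 1 and 2, the profile gives equality in both parts of (4), for every $J$. Taking $J=\bar J=1$, we get
$$B_1(\varphi)^{1/p}C_1(\varphi)^{1/p'}=cA_1(\varphi)\in(0,\infty).\tag{11}$$

### 3.3. Parts (b) and (c)

Suppose that (2) holds on $M$ for all test functions, with a constant $c_1>0$ in place of $c$. We insert a truncation of the profile. For $0<\varepsilon<1$ put
$$\varphi_\varepsilon(t)=\begin{cases}\bigl(\varphi(\max\{t,\varepsilon\})-\varepsilon\bigr)_+,& r>1,\\ \varphi(\max\{t,\varepsilon\}),& r\le1.\end{cases}$$
As $\varepsilon\downarrow0$, for every bounded $J$,
$$A_J(\varphi_\varepsilon)\uparrow A_J(\varphi),\qquad B_J(\varphi_\varepsilon)\le B_J(\varphi),\qquad C_J(\varphi_\varepsilon)\le C_J(\varphi)+O(\varepsilon^{n-\beta}).\tag{12}$$
These follow from $\varphi_\varepsilon\uparrow\varphi$ and $|\varphi_\varepsilon'|\le|\varphi'|$, except for the last one when $r\le1$. In that case $\varphi_\varepsilon=\varphi$ on $[\varepsilon,\infty)$ and $\varphi_\varepsilon^q\le1$ on $(0,\varepsilon)$.

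For each $R>0$, the assumed inequality applies to $f=\varphi_\varepsilon(\rho/R)$:

- If $r>1$, then $f$ is Lipschitz with compact support. Mollification in charts gives $f_j\in C_c^\infty(M)$, supported in a fixed compact set, with $f_j\to f$ uniformly and $\nabla f_j\to\nabla f$ boundedly a.e. The weights are locally integrable and $q>0$, so $A$, $G$ and $C$ converge.
- If $r\le1$, then $f$ is itself a test function, because $T<\infty$ and $\varphi_\varepsilon'\in L^p(0,\infty)$ by (11).

Since $|\nabla\rho|=1$ a.e., we have $G=B$ for this $f$. Substitute $t\mapsto Rt$ and cancel the factor $R^N$ from both sides. With $J_R(t,\omega)=J(Rt,\omega)$, this gives
$$c_1A_{J_R}(\varphi_\varepsilon)\le B_{J_R}(\varphi_\varepsilon)^{1/p}\,C_{J_R}(\varphi_\varepsilon)^{1/p'}.\tag{13}$$

**Proof of (b).** Let $R\to0$ in (13). Then $J_R\to1$ uniformly on the support of $\varphi_\varepsilon$. Next let $\varepsilon\to0$. By (11) and (12), $c_1\le c$. The claim for (1) follows because $B\le G$. ∎

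**Proof of (c).** Let $\mathrm{Ric}\ge0$ and $c_1=c$, so that $J_R\le1$. Fix $R$ and let $\varepsilon\to0$ in (13). The profile gives equality in both parts of (4). Hence, with $w=\varphi^{r-1}|\varphi'|$ on $(0,T)$,
$$\iint w\,t^N\,\overline{J_R}=cA_{J_R}(\varphi)\le B_{J_R}(\varphi)^{1/p}C_{J_R}(\varphi)^{1/p'}=\iint w\,t^NJ_R<\infty .$$
But $\overline{J_R}\ge J_R$, and $w>0$ on $(0,T)$. By (3), $J=1$ a.e. on $\{t<RT\}$. Since $R$ is arbitrary, $M$ is isometric to $\mathbb R^n$. The converse is part (a). ∎

### 3.4. Parts (d) and (e)

**Proof of (d).** Let $f$ have the stated form. Then
$$A=\int_{S^{n-1}}|a|^rR^Nd\omega\int_0^\infty\varphi^rt^{N-1}dt\in(0,\infty).$$
Moreover, $|f|$ is nonincreasing on rays, (5) holds with $\mu=c|a|^kR^{-s}$, and $\bar J=J$ a.e. on $\{f\ne0\}$. So (7) is a chain of equalities.

Conversely, let $f$ be an extremal, so that (7) is a chain of finite positive equalities. By Lemma 1, on almost every ray where $f\not\equiv0$, the set $\{f\ne0\}$ is an interval $(0,b)$ on which
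$$z(t):=-\frac{t\,|f|'}{|f|}=\mu\,t^s|f|^{-k}.$$
Here $\mu>0$ does not depend on the ray. In particular, $z$ is continuous and $w>0$ on $(0,b)$. The middle equality in (7), together with (3), gives $J=1$ there.

Integrating the equality (6) against $c\,t^{N-1}$ on this ray gives
$$c\int_0^b|f|^rt^{N-1}dt=\int_0^bw\,t^Ndt=\int_0^bz\,|f|^rt^{N-1}dt<\infty .$$
Hence $z(R)=c$ for some $R\in(0,b)$. With $a=f(R)$, this says that $c|a|^kR^{-s}=\mu$. Therefore $h(t)=f(Rt)/a$ solves (8) on $(0,b/R)$.

Separating variables gives $L_k(h)=-cL_s(t)$, so $h=\varphi$ on $(0,b/R)$. If $b<\infty$, continuity gives $\varphi(b/R)=0$, and both functions vanish from there on. Thus $f=a\varphi(t/R)$ on the whole ray. By (10), $R$ is unique, so $a$ and $R$ are determined, measurably, by $f$. On rays where $f\equiv0$, take $a=0$ and $R=1$. The integral condition is $0<A<\infty$. ∎

**Proof of (e).** By (a), a function admissible for (2) is extremal for (2) if and only if it is extremal for (1) and $G=B$. Since $B<\infty$, the latter means that its angular derivatives vanish. As $S^{n-1}$ is connected, this means that $f$ is radial, that is, $a$ and $R$ in (d) are constant. Finally, $J=1$ a.e. on $\{t<RT\}$ if and only if $\{\rho<RT\}$ is Euclidean. ∎

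The proof of the Theorem is complete.

## 4. Comparison with the formulation in [N]

### 4.1. The five regimes

Nguyen's conditions involve a quantity $E$, which for $k\ne0$ satisfies
$$E:=n-\beta+s\,\frac{p(r-1)}{p-r}=(N+s)+s\Bigl(\frac rk-1\Bigr)=\frac{r\kappa}{k}.$$
So the five regimes in the table are together equivalent to $\kappa>0$. (The value $r=1$, excluded in [N], is allowed here.)

| Regime | Extremals of (1) on $\mathbb R^n$, with $\lambda=\lambda(\omega)$ | Function required to be integrable on $S^{n-1}$ |
|---|---|---|
| (i) $r>p$, $E<0$ | $(\lambda+t^s)^{1/k}$ | $\lambda^{E/s}$ |
| (ii) $r<p$, $s>0$ | $(\lambda-t^s)_+^{1/k}$ | $\lambda^{E/s}$ |
| (iii) $r<p$, $s=0$ | $(\lambda-\log t)_+^{1/k}$ | $e^{(n-\beta)\lambda}$ |
| (iv) $r<p$, $s<0$, $E>0$ | $(t^s-\lambda)_+^{1/k}$ | $\lambda^{E/s}$ |
| (v) $r=p$, $s>0$ | $\lambda\,e^{-\nu t^s}$, with $\nu>0$ constant | $\lvert\lambda\rvert^p$ |

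Up to constant factors, these families are instances of (d), and the last column is $|a|^rR^N$. In (i), (ii) and (iv), take $\lambda=\kappa R^s/(|k|c)$. In (iii), take $\lambda=\log R+1/\kappa$. In (v), $R$ is constant and $\lambda$ is proportional to $a$. The exponent in (iii) is misprinted as $k$ in [N].

Theorems 1.1, 1.3 and Corollaries 1.2, 1.4 of [N] follow from (a), (b), (d) and (e). Theorems 1.5 and 1.7 follow from (e). Theorems 1.6 and 1.8, and Xia's rigidity theorem, follow from (c). The equivalences between "for some $P$" and "for all $P$" hold because being isometric to $\mathbb R^n$ does not depend on $P$.

In [N] the integral $C$ is taken over $\operatorname{supp}f$. This changes nothing for $r>1$ and can only increase $C$ for $r<1$. The two conventions agree on the radial functions in (b), (c) and (e), since geodesic spheres are null sets. For the nonradial families with merely measurable $\lambda$, the support must be read as $\{f\ne0\}$.

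### 4.2. Test functions when $r<1$

Nguyen uses $C_c^\infty(M)$ also for $r<1$. Part (a) includes that class. However, sharpness within that class and the literal statement of his Theorem 1.8 are false for $r<1$.

**Proposition.** *Let $r<1$ and let $M=M'\times\mathbb R$ be a Riemannian product. Then $C=\infty$ for every nonzero $f\in C_c^\infty(M)$.*

*Proof.* The lines $\{y\}\times\mathbb R$ that avoid $P$ and on which $f\not\equiv0$ form a set of positive measure. Let $h$ be the restriction of $f$ to one of them, and choose $t_0$ with $h(t_0)\ne0$. Let $b>t_0$ be the first point at which $h$ vanishes to infinite order.

The zeros of $h$ in $[t_0,b)$ have finite order, so they are isolated. Also $h(t)=O((b-t)^m)$ for every $m$. Since $q<0$, the integral of $|h|^q$ over $[t_0,b)\cap\{h\ne0\}$ diverges. The weight $\rho^{-\beta}$ has a positive lower bound on this segment, so Tonelli's theorem gives $C=\infty$. ∎

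Thus, for $r<1$, every constant works on $C_c^\infty(\mathbb R^n)$, and the flat cylinder $S^1\times\mathbb R^{n-1}$ satisfies (2) on $C_c^\infty$. The class must therefore be enlarged, as the proofs in [N] do implicitly by inserting the nonsmooth profile. Parts (b) and (c) show that $C_c\cap W^{1,p}$ suffices.

### 4.3. The curvature remainder

The same argument gives the quantitative inequality [N, Corollary 3.2]. Let $M$ be Cartan–Hadamard with sectional curvature at most $-\theta^2<0$. Günther's theorem gives $tJ'/J\ge(n-1)(\theta t\coth\theta t-1)$. Multiply (6) by $(t^NJ)'/r$ instead of $c\,t^{N-1}J$. Tonelli's theorem and Hölder's inequality then give
$$c\int_M\frac{|f|^r}{\rho^{\gamma r}}\Bigl(1+\frac{n-1}{N}\bigl(\theta\rho\coth\theta\rho-1\bigr)\Bigr)\le\iint w\,t^NJ\le B^{1/p}C^{1/p'}.$$
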